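# Singular support for factorization algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every factorization algebra on a smooth manifold is given a singular support in the cotangent bundle, which is empty exactly when the algebra is locally constant. We prove that this set is involutive, with no stability assumption on the coefficients. Under Weiss hyperdescent we prove the analogue of Kashiwara's constructibility theorem, and deduce that constructibility is preserved by every proper real analytic pushforward. Finally, we show that local constancy is automatic for translation invariant factorization algebras whose homology has dimension less than the continuum.

**Keywords:** *Factorization algebras, singular support, involutivity, constructibility, local constancy, Weiss descent.*

## Contents

1. Introduction
2. A factorization toolkit
3. Singular support
4. Involutivity
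5. Constructible factorization algebras
6. Automatic local constancy
7. Summary, examples and variations

A. On persistence modules

# 1 Introduction

*Factorization algebras* are well understood when they are locally constant: $(i)$ on $\mathbb R^n$ they amount to $\mathbb E_n$-algebras [15, Theorem 5.4.5.9]; $(ii)$ their values are computed by factorization homology [1]; $(iii)$ they can be glued along open covers [11]; $(iv)$ their homotopy theory is presented by a model category, constructed by Carmona, Flores and Muro [4]. Much of this extends to constructible factorization algebras on stratified manifolds [2, 11]. However, the observables of a field theory [5] are seldom locally constant, and operations as basic as pushforward destroy this property. This raises two questions. In which ways can local constancy fail, and when is it forced?

For sheaves, the first question is answered by the microsupport of Kashiwara–Schapira [13]. Its usual definition goes through local cohomology. That tool is not available for factorization algebras, which do not satisfy Mayer–Vietoris. We use the following substitute.

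**Definition 1.1.** A factorization algebra $\mathcal F$ on a smooth manifold $X$ *propagates* at a non-zero covector $(x,\xi)$ if the following holds for every smooth function $g$ on an open set $W\ni x$ with $g(x)=0$ and $dg(x)=\xi$. There are a neighborhood $O\subseteq W$ of $x$ and a neighborhood $\mathcal N$ of $g$ in $C^\infty(W)$, for the weak $C^1$-topology, such that
$$\mathcal F(\{h<0\})\longrightarrow \mathcal F(\{h'<0\})$$
is an equivalence whenever $h\geq h'$ belong to $\mathcal N$ and agree outside $O$.

The *singular support* $\mathrm{SS}(\mathcal F)$ is the closure, in the complement $\dot T^*X$ of the zero section, of the set of covectors at which $\mathcal F$ does not propagate.

Informally, $\mathcal F$ propagates at $(x,\xi)$ if pushing a boundary slightly in the direction $\xi$ does not change the observables. The set $\mathrm{SS}(\mathcal F)$ is closed and conic. Our first result constrains it further.

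**Theorem A.** *[Theorems 3.8, 4.1 and 4.4] Let $\mathcal F$ be a factorization algebra on a smooth $n$-manifold, valued in any presentable symmetric monoidal $\infty$-category.*

1. *$\mathcal F$ is locally constant if and only if $\mathrm{SS}(\mathcal F)$ is empty.*
2. *If two $C^1$-functions vanish on $\mathrm{SS}(\mathcal F)$, then so does their Poisson bracket.*
3. *Every non-empty open subset of $\mathrm{SS}(\mathcal F)$ has positive $n$-dimensional Hausdorff measure.*

In particular, the vector fields along which a factorization algebra is locally constant are closed under the Lie bracket (Corollary 4.2). The stronger form of involutivity known for sheaves [13, Theorem 6.5.4] is false here, even for chain complexes (Example 4.3).

The factorization algebras whose singular support is as small as Theorem A allows turn out to be the familiar ones. As in [4, §5], in the stratified setting we work with *hyperfactorization algebras*, which satisfy codescent for Weiss hypercovers.

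**Theorem B.** *[Theorems 5.5 and 5.7] Let $\mathcal F$ be a hyperfactorization algebra on a smooth $n$-manifold $X$.*

1. *$\mathcal F$ is constructible for a Whitney stratification if and only if $\mathrm{SS}(\mathcal F)$ lies in the union of the conormal bundles of the strata.*
2. *If $X$ is real analytic, $\mathcal F$ is constructible for some subanalytic Whitney stratification if and only if $\mathrm{SS}(\mathcal F)$ lies in a closed conic subanalytic set of dimension at most $n$.*
3. *The class of algebras in (2) is stable under pushforward along all proper real analytic maps.*

Pushforward was known to preserve constructibility along constructible bundles [2, Lemma 2.24]. It fails to do so in general if the stratification of the target is fixed in advance; see [4, Remark 2.11] and [11, Example 3.45].

Our last result addresses the second question.

**Theorem C.** *[Theorem 6.2 and Corollary 6.3] Let $\mathcal F$ be a factorization algebra on $\mathbb R^n$ valued in chain complexes over a field. Suppose that $\mathcal F$ is equivalent to each of its translates, and that $\dim H_*\mathcal F(D)<2^{\aleph_0}$ for every disc $D$. Then $\mathcal F$ is locally constant, and hence comes from an $\mathbb E_n$-algebra.*

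The equivalences with the translates are not assumed to be continuous, coherent or multiplicative. The bound $2^{\aleph_0}$ is optimal. The same proof applies to any flow on any manifold.

It is worth saying what we take from earlier work. Definition 1.1 and Theorem B are modeled on [13, Chapters V and VIII]. The lenses of §3 adapt those used for sheaves by Guillermou–Viterbo [9]; see also Zhang [18]. The closest precedent for Theorem A(2) is Bony's theorem on the normal cone of a closed set [3]. From it, Kashiwara, Monteiro Fernandes and Schapira deduced the same form of involutivity for truncated microsupports [12]. Their reduction uses supports of sections of cohomology sheaves, which have no counterpart in our setting. Our proof instead deforms open sets by fast oscillations, a device borrowed from the averaging of differential equations [14]. Theorem C should be compared with the work of Elliott–Safronov [7]. They obtain $\mathbb E_n$-algebras by moving discs rigidly, assuming a homotopy trivialization of translations and invariance under inclusions of concentric balls. We make neither assumption.

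**Outline:**

- §2 collects the consequences of Weiss codescent that we need.
- §3 develops propagation and identifies the locally constant case.
- §4 contains the involutivity theorem and the dimension bound.
- §5 and §6 prove Theorems B and C. They are independent of each other.
- §7 records which hypotheses each result uses, and gives examples.
- §A proves a lemma on persistence modules needed in §6.

**Conventions:**

- Manifolds are smooth, second countable, without boundary and of positive dimension. $X$ has dimension $n$. A *disc* is an open subset diffeomorphic to $\mathbb R^n$.
- $\mathcal V$ is a presentable symmetric monoidal $\infty$-category, and colimits are meant in the $\infty$-categorical sense.
- For a function $h$ on an open set $W\subseteq X$ we write $[h]=\{x\in W: h(x)<0\}$. The notation $V\Subset U$ means that $\overline V$ is a compact subset of $U$.
- $\mathcal F$ *inverts* $U\subseteq U'$ if $\mathcal F(U)\to\mathcal F(U')$ is an equivalence. We often use 2-out-of-6: given $U_1\subseteq U_2\subseteq U_3\subseteq U_4$, if $\mathcal F$ inverts $U_1\subseteq U_3$ and $U_2\subseteq U_4$, then it inverts all the inclusions in the chain.
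- In coordinates, the Poisson bracket is $\{a,b\}=a_\xi\cdot b_x-a_x\cdot b_\xi$.

# 2 A factorization toolkit

**Factorization algebras.** A *Weiss cover* of an open set $U$ is a family $(U_i)_{i\in I}$ of open subsets such that every finite subset of $U$ lies in some $U_i$.

**Definition 2.1.** A *factorization algebra* on $X$ is a $\mathcal V$-valued algebra $\mathcal F$ over the operad of disjoint open subsets of $X$ which satisfies:

- (*Weiss codescent*) for every Weiss cover, $\operatorname{colim}_{S}\mathcal F(\bigcap_{i\in S}U_i)\to\mathcal F(U)$ is an equivalence, where $S$ runs over the non-empty finite subsets of $I$;
- (*multiplicativity*) $\bigotimes_j\mathcal F(V_j)\to\mathcal F(\bigsqcup_jV_j)$ is an equivalence for every finite family of disjoint open sets.

It is *locally constant* if it inverts every inclusion of discs.

By multiplicativity, this agrees with [4, Definitions 2.6 and 2.10]. From now on $\mathcal F$ denotes a factorization algebra on $X$.

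**Lemma 2.2.** *If $\mathcal P$ is a Weiss cover of $U$ closed under binary intersections, then $\operatorname{colim}_{V\in\mathcal P}\mathcal F(V)\simeq\mathcal F(U)$. In particular, $\mathcal F$ sends increasing unions to colimits.*

*Proof.* The functor $S\mapsto\bigcap_{V\in S}V$ is cofinal. Indeed, for $V_0\in\mathcal P$ the relevant slice is the poset of non-empty finite subsets of $\{V\in\mathcal P:V\supseteq V_0\}$, which is weakly contractible. □

**Two ways of inverting an inclusion.** The first is a form of excision.

**Lemma 2.3.** *Let $U\subseteq U'$, and let $(B_\tau)_{1<\tau<2}$ be open sets containing $U'\setminus U$, with $\overline{B_\tau}\subseteq B_{\tau'}$ for $\tau<\tau'$. If $\mathcal F$ inverts $U\cap B_\tau\subseteq U'\cap B_\tau$ for all $\tau$, then it inverts $U\subseteq U'$.*

*Proof.* The boundaries $\partial B_\tau$ are pairwise disjoint. Hence the sets $U'\setminus\partial B_\tau$ form a Weiss cover of $U'$, and similarly for $U$. Corresponding finite intersections have the form $(U\cap B_\tau)\sqcup R$ and $(U'\cap B_\tau)\sqcup R$, where $\tau$ is the least index involved and $R$ is the same in both. Apply multiplicativity and codescent. □

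**Definition 2.4.** An *$\mathcal F$-chain* from $V_0$ to $V_m$ is a sequence of open sets $V_0,\dots,V_m$ such that, for each $i$, either $V_i\subseteq V_{i+1}$, or $V_{i+1}\subseteq V_i$ and $\mathcal F$ inverts this inclusion.

**Lemma 2.5.** *Let $(U_k)$ and $(U_k')$ be increasing sequences of open sets with $U_k\subseteq U_k'$. Suppose that for each $k$ there is an $\mathcal F$-chain from $U_k'$ to $U_{k+1}$ whose terms all lie between $U_k$ and $U_{k+1}'$. Then $\mathcal F$ inverts $\bigcup_kU_k\subseteq\bigcup_kU_k'$.*

*Proof.* The functor $\mathcal F$ sends the poset of open sets between $U_k$ and $U'_{k+1}$ to the $\infty$-category of factorizations of $\mathcal F(U_k)\to\mathcal F(U'_{k+1})$. Equivalences there are detected in $\mathcal V$. So the chain yields a morphism $\mathcal F(U_k')\to\mathcal F(U_{k+1})$ of factorizations.

Write $f_k$ for the map $\mathcal F(U_k)\to\mathcal F(U_k')$. We have just shown that $f_k\to f_{k+1}$ factors, in $\mathrm{Fun}(\Delta^1,\mathcal V)$, through the identity of $\mathcal F(U_k')$. Therefore $\operatorname{colim}_kf_k$ is a sequential colimit of equivalences. Conclude by Lemma 2.2. □

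# 3 Singular support

## 3.1 Propagation

The next lemma passes from small deformations to large ones. Part (b), which allows deformations that are not monotone, is the basis of §4.

**Lemma 3.1.** *Let $g\colon[0,1]\times W\to\mathbb R$ be smooth, and let $K\subseteq W$ be a compact set such that $[g_t]\setminus K$ does not depend on $t$. Call a zero $(t,x)\in[0,1]\times K$ of $g$* regular *if $\mathcal F$ propagates at $dg_t(x)$, and* advancing *if $\partial_tg\leq0$ on a neighborhood of $(t,x)$ in $[0,1]\times W$.*

*(a) If all these zeros are both regular and advancing, then $[g_0]\subseteq[g_1]$ and $\mathcal F$ inverts this inclusion.*

*(b) If each of them is regular or advancing, then for every $\eta>0$ there is an $\mathcal F$-chain from $[g_0]$ to $[g_1]$ whose terms have the form $[h]$, with $h$ uniformly $\eta$-close to some $g_t$.*

*Proof.* By compactness of $[0,1]$, it suffices to fix $t_0$ and to go from $[g_s]$ to $[g_{s'}]$ for $s\leq s'$ close to $t_0$. For each $x\in K$ choose an open neighborhood $O_x\Subset W$ as follows.

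- If $g_{t_0}(x)\neq0$, then $g_{t_0}$ has constant sign on $\overline{O_x}$.
- If $(t_0,x)$ is advancing, then $\partial_tg\leq0$ on $O_x$ for $t$ near $t_0$.
- If $(t_0,x)$ is regular, then $O_x$ and some neighborhood $\mathcal N_x$ of $g_{t_0}$ are as in Definition 1.1.

Let $O_1,\dots,O_m$ be finitely many of these sets covering $K$. Take smooth $\chi_\alpha\geq0$ compactly supported in $O_\alpha$, with $\sum\chi_\alpha\leq1$ and equality on $K$. Put $\Delta=g_{s'}-g_s$, let $\mu$ be the supremum of $|\Delta|$ on $\bigcup O_\alpha$, and define
$$h_\alpha=g_s+(\chi_1+\dots+\chi_\alpha)\Delta,\qquad h_\alpha'=h_\alpha-\mu\chi_\alpha .$$
Then $h_\alpha'\leq h_{\alpha-1}$ and $h'_\alpha\leq h_\alpha$, and these three functions agree outside $O_\alpha$. They are uniformly $2\mu$-close to $g_s$. As $s,s'\to t_0$, we have $\mu\to0$ and they all tend to $g_{t_0}$ in the weak $C^1$-topology.

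We have $h_0=g_s$. Also $[h_m]=[g_{s'}]$: on $K$ the two functions agree, and off $K$ the function $h_m$ is a pointwise convex combination of two functions that are negative at the same points.

Now compare $[h_{\alpha-1}]$ and $[h_\alpha]$, for $s,s'$ close to $t_0$. In the first case they are equal. In the advancing case $h_\alpha\leq h_{\alpha-1}$, so $[h_{\alpha-1}]\subseteq[h_\alpha]$, and this inclusion is inverted if the zero is also regular. In the regular case, both inclusions in $[h_{\alpha-1}]\subseteq[h'_\alpha]\supseteq[h_\alpha]$ are inverted. This proves (a) and (b). □

**Definition 3.2.** Let $\Omega\subseteq\dot T^*X$ be open. An *$\Omega$-lens* is a pair of smooth functions $(g,\rho)$ on an open set $W\subseteq X$, with $\rho\geq0$ compactly supported, such that $d(g-t\rho)(x)\in\Omega$ whenever $t\in[0,1]$, $x\in\operatorname{supp}\rho$ and $g(x)=t\rho(x)$. We say that $\mathcal F$ inverts the lens if it inverts $[g]\subseteq[g-\rho]$.

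**Proposition 3.3.** *$\mathrm{SS}(\mathcal F)\cap\Omega=\varnothing$ if and only if $\mathcal F$ inverts every $\Omega$-lens.*

*Proof.* Necessity is Lemma 3.1(a). Conversely, take $(x,\xi)\in\Omega$ and $g$ as in Definition 1.1. Choose $O\Subset W$ and a convex $\mathcal N$ such that $dh(\overline O)\subseteq\Omega$ for all $h\in\mathcal N$. Then each pair $h\geq h'$ in that definition gives an $\Omega$-lens $(h,h-h')$. So $\mathcal F$ propagates at every point of the open set $\Omega$. □

Lemma 3.1(a) also gives the microlocal Morse lemma.

**Corollary 3.4.** *Let $\psi\colon W\to\mathbb R$ be smooth. If $\psi^{-1}[a,b]$ is compact and $d\psi\in\dot T^*X\setminus\mathrm{SS}(\mathcal F)$ on it, then $\mathcal F$ inverts $\{\psi<a\}\subseteq\{\psi<b\}$.*

**Proposition 3.5.** *(a) If $Y\subseteq X$ is open, then $\mathrm{SS}(\mathcal F|_Y)=\mathrm{SS}(\mathcal F)\cap T^*Y$.*

*(b) Let $f\colon X\to Y$ be smooth and proper, and let $f_*\mathcal F(U)=\mathcal F(f^{-1}U)$. Then*
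$$\mathrm{SS}(f_*\mathcal F)\subseteq\{(y,\zeta):\ \zeta\circ df_x\in\mathrm{SS}(\mathcal F)\cup\{0\}\text{ for some }x\in f^{-1}(y)\}.$$

*Proof.* (a) The inclusion $\subseteq$ is clear. Put $\Omega=\dot T^*Y\setminus\mathrm{SS}(\mathcal F|_Y)$, and take $(x,\xi)\in\Omega$ and $g$ as in Definition 1.1. Choose $O$ and $\mathcal N$ as in the last proof, with $O$ so small that it lies in a family of concentric coordinate balls $B_\tau\subseteq W\cap Y$. The pair $(h,h-h')$ restricts to an $\Omega$-lens on each $B_\tau$, which is inverted. By Lemma 2.3, $\mathcal F$ propagates at $(x,\xi)$.

(b) The right hand side is closed because $f$ is proper. A lens for its complement pulls back to a lens for $\dot T^*X\setminus\mathrm{SS}(\mathcal F)$. Apply Proposition 3.3. □

## 3.2 Flow boxes and local constancy

In practice, propagation can be tested on subgraphs.

**Definition 3.6.** Let $v$ be a continuous vector field near $x$. A *flow box* for $v$ at $x$ is an open embedding $N\times(-e,e)\subseteq X$ with $x=(y_0,0)$, whose vertical lines $z\mapsto(y,z)$ are integral curves of $v$. It comes with a continuous function $r\colon N\to[0,\infty)$ such that the sets $N_s=\{r<s\}$ form a neighborhood basis of $y_0$.

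For small $s,c>0$ and continuous $u\colon N_s\to[-c/2,c/2]$, put
$$U_u=\{(y,z): y\in N_s,\ -c<z<u(y)\}.$$
A *stretching* is an inclusion $U_u\subseteq U_{u'}$ with $u\leq u'$. The flow box is *smooth* if it is a smooth chart, $N$ is a ball about $0\in\mathbb R^{n-1}$ and $r=|y|$. In that case we only allow smooth $u$ and $u'$.

**Lemma 3.7.** *If $\mathcal F$ inverts all stretchings in a flow box for $v$ at $x$, then $\mathcal F$ propagates at every $(x,\xi)$ with $\xi(v(x))>0$.*

*Proof.* Let $g$ be as in Definition 1.1, and put $B_\tau=N_{\tau s}\times(-\tau c,\tau c)$. Choose $c$ and then $s$ so small that $B_2\Subset W$ and the following hold on $\overline{B_2}$: $dg(v)>0$ everywhere, $g<0$ for $z\leq-c/2$, and $g>0$ for $z\geq c/2$. The same conditions hold for all $h$ in a neighborhood $\mathcal N$ of $g$.

For such $h$, the set $[h]\cap B_\tau$ has the form $U_u$, with $u$ continuous, and smooth if the flow box is smooth. If $h\geq h'$ agree outside $O=B_1$, then $[h]\cap B_\tau\subseteq[h']\cap B_\tau$ is a stretching for all $1<\tau<2$. Apply Lemma 2.3. □

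**Theorem 3.8.** *$\mathcal F$ is locally constant if and only if $\mathrm{SS}(\mathcal F)=\varnothing$.*

*Proof.* A stretching in a smooth flow box is an inclusion of discs. So a locally constant $\mathcal F$ propagates everywhere, by Lemma 3.7.

Conversely, suppose $\mathrm{SS}(\mathcal F)=\varnothing$, and let $D\subseteq D'$ be discs. Identify each with $\mathbb R^n$ so that the origins coincide. By Corollary 3.4 and Lemma 2.2, $\mathcal F$ inverts the inclusions among the round balls about the origin of $D$ and $D$ itself. The same holds for $D'$. Choose $B_1\subseteq B_2\subseteq B_3\subseteq D$, with $B_1,B_3$ round in $D'$ and $B_2$ round in $D$. By 2-out-of-6, $\mathcal F$ inverts $B_3\subseteq D$. It also inverts $B_3\subseteq D'$, hence $D\subseteq D'$. □

**Definition 3.9.** $\mathcal F$ is *locally constant along* a smooth vector field $v$ if it inverts all stretchings in all smooth flow boxes for $v$ and for $-v$.

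**Proposition 3.10.** *$\mathcal F$ is locally constant along $v$ if and only if the function $\sigma_v(x,\xi)=\xi(v(x))$ vanishes on $\mathrm{SS}(\mathcal F)$.*

*Proof.* Necessity follows from Lemma 3.7. Conversely, given $u\leq u'$, choose compactly supported smooth functions $\chi_k\colon N_s\to[0,1]$ increasing to $1$. Lemma 3.1(a), applied to $g_t=z-u-t\chi_k(u'-u)$ on $N_s\times(-c,c)$, shows that $\mathcal F$ inverts $U_u\subseteq U_{u+\chi_k(u'-u)}$. Pass to the union over $k$. □

# 4 Involutivity

**The Poisson bracket.** To invert a lens by means of Lemma 2.5, we must travel from the larger open set back to the smaller one along an $\mathcal F$-chain. By Lemma 3.1(b), the boundary is allowed to retreat wherever its conormal is outside $\mathrm{SS}(\mathcal F)$. We will make it oscillate so that it retreats on average, while advancing whenever its conormal meets $\mathrm{SS}(\mathcal F)$.

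**Theorem 4.1.** *Let $a,b$ be $C^1$-functions on an open set $\Omega\subseteq\dot T^*X$ that vanish on $\mathrm{SS}(\mathcal F)\cap\Omega$. Then $\{a,b\}$ vanishes on $\mathrm{SS}(\mathcal F)\cap\Omega$.*

*Proof.* Suppose that $\{a,b\}$ is non-zero at some point of $\mathrm{SS}(\mathcal F)\cap\Omega$. After exchanging $a$ and $b$ if necessary and shrinking $\Omega$ around that point, we may assume that $\Omega$ lies over a coordinate chart and that $\{a,b\}<0$ on $\Omega$. We show that $\mathcal F$ inverts every $\Omega$-lens $(g,\rho)$, which contradicts Proposition 3.3.

*Step 1: the amplitudes.* Put $G_t=g-(1-t)\rho$. Below, $a$, $b$ and their derivatives are evaluated at $dG_t(x)$ unless we say otherwise. The zeros of $G$ in $[0,1]\times\operatorname{supp}\rho$ form a compact subset $Z$ of the open set $\{(t,x):dG_t(x)\in\Omega\}$. Choose a smooth function $\lambda(t,x)$ compactly supported in this open set, with $\rho+\frac12\lambda^2\{a,b\}<0$ on $Z$. By compactness there is $c>0$ such that
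$$\rho+\tfrac12\lambda^2\{a,b\}\leq0\qquad\text{wherever }|G_t(x)|\leq c. \tag{4.1}$$

Extending by zero, define compactly supported $C^1$-functions and continuous vector fields by
$$A=\lambda a,\qquad B=\lambda b,\qquad D_a=\lambda\,a_\xi\cdot\partial_x,\qquad D_b=\lambda\,b_\xi\cdot\partial_x .$$
Put
$$Q_0=\tfrac12(D_aB-D_bA),\qquad Q_1=-\tfrac12(D_aB+D_bA),\qquad Q_2=\tfrac12(D_aA-D_bB).$$
The terms of $Q_0$ involving the Hessian of $G_t$ cancel by symmetry, so
$$Q_0=\tfrac12\lambda^2\{a,b\}+\tfrac12(B\,a_\xi-A\,b_\xi)\cdot\partial_x\lambda. \tag{4.2}$$

*Step 2: the oscillating family.* Fix $0<\delta'<\delta<c$, and put $\bar\delta=(\delta+\delta')/2$ and $\eta=(\delta-\delta')/8$. Choose smooth compactly supported $R_1,R_2$ with $|R_i-Q_i|<\eta/4$. Let $L\subseteq W$ be a compact set whose interior contains $\operatorname{supp}\rho$ and the projections of the supports of $\lambda,R_1,R_2$. Let $\chi\colon W\to[0,1]$ be smooth, compactly supported and equal to $1$ near $L$. For $\varepsilon>0$ and $\theta=t/\varepsilon^2$, define
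$$P=\varepsilon(A\cos\theta+B\sin\theta)+\tfrac12\varepsilon^2(R_2\cos2\theta-R_1\sin2\theta),\qquad w_t=G_t+\bar\delta-\eta t\chi+P .$$
We claim that, for small $\varepsilon$:

$(*)$ at every $(t,x)\in[0,1]\times L$ with $|G_t(x)|\leq c$, either $dw_t(x)\in\dot T^*X\setminus\mathrm{SS}(\mathcal F)$ or $\partial_tw<0$.

*Step 3: proof of $(*)$.* All error terms below are uniform in $(t,x)$. On $[0,1]\times L$ we have
$$\partial_tw=\rho-\eta+\varepsilon^{-1}(B\cos\theta-A\sin\theta)-R_1\cos2\theta-R_2\sin2\theta+O(\varepsilon).$$
Off $\operatorname{supp}\lambda$, the functions $A,B,Q_1,Q_2$ vanish, and $\rho=0$ by (4.1). So $\partial_tw\leq-\eta/2+O(\varepsilon)<0$ there.

On $\operatorname{supp}\lambda$ we have
$$dw_t=dG_t+\varepsilon(\partial_xA\cos\theta+\partial_xB\sin\theta)+O(\varepsilon^2),$$
which stays in a compact subset of $\Omega$. Suppose that $dw_t(x)\in\mathrm{SS}(\mathcal F)$, so that $a$ and $b$ vanish at this covector. Expanding them to first order about $dG_t(x)$ and multiplying by $\lambda$ gives
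$$A=-\varepsilon(D_aA\cos\theta+D_aB\sin\theta)+o(\varepsilon),\qquad B=-\varepsilon(D_bA\cos\theta+D_bB\sin\theta)+o(\varepsilon).$$
Hence
$$\varepsilon^{-1}(B\cos\theta-A\sin\theta)=Q_0+Q_1\cos2\theta+Q_2\sin2\theta+o(1).$$
Moreover $A$ and $B$ are $O(\varepsilon)$ at this point. By (4.2) and (4.1),
$$\partial_tw\leq\rho+\tfrac12\lambda^2\{a,b\}-\eta/2+o(1)<0 .$$
This proves $(*)$.

*Step 4: conclusion.* Fix $\varepsilon$ so that $(*)$ holds and $|P|<\eta$. These conditions are open for the $C^1$-topology. So we may replace $P$ by a smooth function supported in $[0,1]\times L$.

Now $|w_t-G_t-\bar\delta|\leq2\eta$, so every zero of $w$ satisfies $|G_t(x)|<\delta<c$. By $(*)$, the zeros over $L$ are regular or advancing. The zeros outside $L$ are advancing, since $w_t=g+\bar\delta-\eta t\chi$ there. Lemma 3.1(b), with $K=\operatorname{supp}\chi$, gives an $\mathcal F$-chain from $[w_0]$ to $[w_1]$. Its terms are sets $[h]$ with $|h-G_t-\bar\delta|\leq3\eta$ for some $t$. Consequently they lie between $[g+\delta]$ and $[g-\rho+\delta']$.

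Since $[g-\rho+\delta]\subseteq[w_0]$ and $[w_1]\subseteq[g+\delta']$, we get an $\mathcal F$-chain from $[g-\rho+\delta]$ to $[g+\delta']$ with the same bounds. Take a sequence $\delta_k$ decreasing strictly to $0$, and apply Lemma 2.5 to $U_k=[g+\delta_k]$ and $U_k'=[g-\rho+\delta_k]$. It follows that $\mathcal F$ inverts $[g]\subseteq[g-\rho]$. □

**Corollary 4.2.** *The vector fields along which $\mathcal F$ is locally constant form a Lie subalgebra and a $C^\infty(X)$-submodule of the vector fields on $X$. If $\mathcal F$ is locally constant along a bracket generating distribution, then it is locally constant.*

*Proof.* We have $\{\sigma_v,\sigma_w\}=\sigma_{[v,w]}$. Apply Proposition 3.10 and Theorems 4.1 and 3.8. □

For sheaves of complexes, the microsupport is invariant under the Hamiltonian flow of any smooth function vanishing on it [13, §6.5]. This fails for factorization algebras.

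**Example 4.3.** Let $\Bbbk$ be a field and $V\subseteq X$ open. Put $\mathcal F_V(U)=\Bbbk$ if $U\subseteq V$, and $\mathcal F_V(U)=0$ otherwise. This is a functor to commutative algebras, and it is multiplicative.

Weiss codescent is clear for $U\subseteq V$. If $U\not\subseteq V$, the Čech colimit of a Weiss cover $(U_i)$ is the cone of the augmentation $C_*(\Sigma)\to\Bbbk$, where $\Sigma$ is the nerve of the family $(U_i\setminus V)$. By Dowker's theorem, $\Sigma$ is equivalent to the complex of finite subsets of $U\setminus V$ contained in some $U_i$. This is a full simplex, so the cone vanishes. Thus $\mathcal F_V$ is a factorization algebra in chain complexes.

Take $V=\{x_1>0,\ x_2>0\}\subseteq\mathbb R^2$. Then $\mathcal F_V$ does not propagate at the outward conormals of the two open edges. It propagates at every other covector: either $x\in V$, or every $[h]$ with $h$ near $g$ contains a point outside $\overline V$. So, near the covector $-dx_2$ at the origin,
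$$\mathrm{SS}(\mathcal F_V)=\{x_1\geq0,\ x_2=0,\ \xi_1=0\}.$$
The function $\xi_1$ vanishes on this set, but its Hamiltonian flow does not preserve it. The same geometry appears in [12, §3].

**A dimension bound.** The following analogue of Bernstein's inequality needs no regularity assumption on $\mathrm{SS}(\mathcal F)$.

**Theorem 4.4.** *If $\Omega\subseteq\dot T^*X$ is open and $\mathrm{SS}(\mathcal F)\cap\Omega$ has zero $n$-dimensional Hausdorff measure, then $\mathrm{SS}(\mathcal F)\cap\Omega=\varnothing$.*

*Proof.* By Proposition 3.5(a), we may assume that $X$ is a ball in $\mathbb R^n$. Let $(g,\rho)$ be an $\Omega$-lens on $W$, and put $g_t=g-t\rho$. For every small affine function $\ell$, the pair $(g+\ell,\rho)$ is still an $\Omega$-lens.

Consider the smooth map that sends $(t,x,\xi)\in[0,1]\times T^*W$ to the affine function with value $-g_t(x)$ and differential $\xi-dg_t(x)$ at $x$. Let $E$ be the image of the points with $(x,\xi)\in\mathrm{SS}(\mathcal F)\cap\Omega$. By hypothesis, $E$ has measure zero in the $(n+1)$-dimensional space of affine functions. For small $\ell\notin E$, the pair $(g+\ell,\rho)$ is a lens for $\Omega\setminus\mathrm{SS}(\mathcal F)$, so it is inverted.

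Choose $\ell_k\notin E$ with $1/(k+1)<\ell_k<1/k$ on $X$. The inclusions $[g+\ell_k]\subseteq[g-\rho+\ell_k]$ are inverted for large $k$, and they increase to $[g]\subseteq[g-\rho]$. Conclude by Lemma 2.2 and Proposition 3.3. □

# 5 Constructible factorization algebras

**Conical discs.** Fix a Whitney stratification $\mathcal S$ of $X$, and let $\Lambda_{\mathcal S}\subseteq T^*X$ be the union of the conormal bundles of its strata. It is closed by Whitney's condition (a). For a compact space $L$, write $C(L)$ for the open cone on $L$.

**Definition 5.1.** A *conical disc of type $S$*, for $S$ a $k$-dimensional stratum, is an open set $D$ with a homeomorphism $D\cong\mathbb R^k\times C(L)$, where $L$ is compact. We require that $S\cap D=\mathbb R^k\times\{\text{apex}\}$, and that the strata be preserved by translations of $\mathbb R^k$ and by dilations of the cone. The *center* of $D$ is $(0,\text{apex})$.

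$\mathcal F$ is *$\mathcal S$-constructible* if it inverts every inclusion of conical discs of the same type.

This is the notion of [8, 11], with topological charts. We use two facts from stratification theory.

- **(T1)** Every point of a Whitney stratified manifold is the center of a conical disc [16].
- **(T2)** Let $z$ be a smooth function whose differential at $x$ is not in $\Lambda_{\mathcal S}$. Near $x$ there is a continuous vector field $v$, tangent to the strata and with $dz(v)=1$, that has a continuous local flow preserving the strata. This is the existence of continuous controlled lifts [6], together with the integrability of controlled vector fields [16, §10].

**Hyperfactorization algebras.** Let $\operatorname{Ran}(X)$ be the set of finite subsets of $X$, with the topology generated by the sets $\operatorname{Ran}(U)$ for $U\subseteq X$ open. This basis is closed under finite intersections, and its covers are the Weiss covers. So each object $M\in\mathcal V$ gives a sheaf of spaces $\mathcal G_M$ on $\operatorname{Ran}(X)$, with
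$$\mathcal G_M(\operatorname{Ran}U)=\operatorname{Map}(\mathcal F(U),M).$$

**Definition 5.2.** $\mathcal F$ is a *hyperfactorization algebra* if every $\mathcal G_M$ is hypercomplete. Equivalently, $\mathcal F$ satisfies codescent for Weiss hypercovers.

Pushforward preserves this condition, because direct images of hypercomplete sheaves are hypercomplete. We also need the following result of Lurie [15, §A.2, Proposition A.2.5]; see [10] as well.

- **(H)** Let $Y$ be a topological space and $p\colon Y\times\mathbb R\to Y$ the projection. Then $p^*$ is fully faithful on sheaves of spaces and preserves hypercompleteness. A hypercomplete sheaf on $Y\times\mathbb R$ that is locally constant on each $\{y\}\times\mathbb R$ lies in the image of $p^*$.

In particular, $(p^*\mathcal E)(O\times I)\simeq\mathcal E(O)$ for every open set $O\subseteq Y$ and every non-empty open interval $I$.

**The microlocal criterion.** We first treat Euclidean balls, and then pass to arbitrary conical discs.

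**Lemma 5.3.** *Assume $\mathrm{SS}(\mathcal F)\subseteq\Lambda_{\mathcal S}$. Let $x$ lie in the stratum $S$, and fix a chart about $x$. For all sufficiently small $r$, $\mathcal F$ inverts every inclusion $B(y,r')\subseteq B(x,r)$ of balls with $y\in S$.*

*Proof.* There is $r_0>0$ such that, for $y\in S\cap B(x,r_0)$ and $0<|y'-y|\leq3r_0$, the vector $y'-y$ is not orthogonal to the stratum through $y'$. Otherwise, by local finiteness, we would find sequences tending to $x$ that violate Whitney's condition (b).

By Corollary 3.4, $\mathcal F$ inverts the inclusions of concentric balls about such $y$ with radii at most $3r_0$. For $r\leq r_0$, apply 2-out-of-6 to $B(y,r')\subseteq B(x,r)\subseteq B(y,2r)\subseteq B(x,3r)$. □

Let $D\cong\mathbb R^k\times C(L)$ be a conical disc. Let $h_s\colon D\to D$ scale both factors by $e^s$. Let $D_s$ be the set where the norm of the first coordinate plus the cone radius is less than $e^s$. Then $h_sD_a=D_{a+s}$, and the $D_s$ form a neighborhood basis of the center.

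**Lemma 5.4.** *If $\mathcal F$ is a hyperfactorization algebra with $\mathrm{SS}(\mathcal F)\subseteq\Lambda_{\mathcal S}$, then it inverts $D_a\subseteq D_b$ for all $a\leq b$.*

*Proof.* Fix $M$, and let $\mathcal G$ be the restriction of $\mathcal G_M$ to $\operatorname{Ran}(D)$. The map
$$H\colon\operatorname{Ran}(D)\times\mathbb R\to\operatorname{Ran}(D),\qquad H(T,s)=h_s(T),$$
is the projection $p$ composed with the homeomorphism $(T,s)\mapsto(h_sT,s)$. So $H^*\mathcal G$ is hypercomplete, by (H).

We check that $H^*\mathcal G$ is locally constant on each $\{T\}\times\mathbb R$. Given $s_0$, let $V$ be a union of disjoint small balls, as in Lemma 5.3, centered at the points of $h_{s_0}T$. For $s$ near $s_0$, the set $h_sT$ has one point in each ball, in the same stratum as its center. By Lemma 5.3 and multiplicativity, the map from $\mathcal G(\operatorname{Ran}V)$ to the stalk of $\mathcal G$ at $h_sT$ is an equivalence. Sheaves on an interval are hypercomplete, so $H^*\mathcal G$ is constant on $\{T\}\times\mathbb R$ near $s_0$.

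By (H), $H^*\mathcal G$ is in the image of $p^*$. Hence its space of sections $P(a)$ over $\operatorname{Ran}(D_0)\times(-\infty,a)$ is independent of $a$: all the restriction maps are equivalences. Pullback along $H$ gives a map $\mathcal G(\operatorname{Ran}D_a)\to P(a)$, natural in $a$. It remains to see that this map is an equivalence.

The open sets $O_\sigma=\{(T,s):\sigma<s<a,\ h_sT\subseteq D_\sigma\}$, for $\sigma<a$, cover $\operatorname{Ran}(D_0)\times(-\infty,a)$. The homeomorphism above carries a finite intersection of them to $\operatorname{Ran}(D_{\sigma'})\times(\sigma'',a)$, where $\sigma'$ and $\sigma''$ are the least and the greatest index. The sections of $H^*\mathcal G$ over this intersection are therefore $\mathcal G(\operatorname{Ran}D_{\sigma'})$. So $P(a)$ is the Čech limit for the Weiss cover $(D_\sigma)_{\sigma<a}$ of $D_a$, as required. □

**Theorem 5.5.** *If $\mathcal F$ is $\mathcal S$-constructible, then $\mathrm{SS}(\mathcal F)\subseteq\Lambda_{\mathcal S}$. The converse holds if $\mathcal F$ is a hyperfactorization algebra.*

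*Proof.* Let $\mathcal F$ be constructible, let $(x,\xi)\notin\Lambda_{\mathcal S}$, and let $S$ be the stratum of $x$. Choose $z$ with $z(x)=0$ and $dz(x)=\xi$, and take $v$ as in (T2). Near $x$, the hypersurface $\{z=0\}$ is transverse to the strata, so it inherits a Whitney stratification. By (T1), it contains arbitrarily small conical discs $N$ centered at $x$.

Flowing such an $N$ along $v$ gives a flow box, in which the strata are unions of vertical lines. We take for $r$ the radius function used above, so that each $N_s$ is a conical disc. Each $U_u$ is homeomorphic to $N_s\times\mathbb R$ compatibly with the strata, so it is a conical disc of type $S$. By Lemma 3.7, $\mathcal F$ propagates at $(x,\xi)$. Since $\Lambda_{\mathcal S}$ is closed, it contains $\mathrm{SS}(\mathcal F)$.

For the converse, let $D$ be a conical disc with center $x$. By Lemmas 5.4 and 2.2, $\mathcal F$ inverts $D_a\subseteq D$. Given a small ball $B'$ about $x$, choose $a$ and a ball $B$ about $x$ with $B\subseteq D_a\subseteq B'\subseteq D$. By Lemma 5.3 and 2-out-of-6, $\mathcal F$ inverts $B'\subseteq D$.

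If $D\subseteq D'$ have the same type, translate the chart of $D'$ so that its center is also $x$. Then $\mathcal F$ inverts both $B'\subseteq D$ and $B'\subseteq D'$ for small $B'$. Hence it inverts $D\subseteq D'$. □

**Holonomic factorization algebras.** Now let $X$ be real analytic.

**Definition 5.6.** $\mathcal F$ is *holonomic* if $\mathrm{SS}(\mathcal F)$ is contained in a closed conic subanalytic subset of $T^*X$ of dimension at most $n$.

We use the following facts from [13, §8.3]. For a subanalytic Whitney stratification $\mathcal S$, the set $\Lambda_{\mathcal S}$ is closed, conic, subanalytic and isotropic. Every set with these four properties has dimension at most $n$, and is contained in some $\Lambda_{\mathcal S}$. If $\Lambda\subseteq T^*X$ is such a set and $f\colon X\to Y$ is proper and analytic, then so is $\{(f(x),\zeta):\zeta\circ df_x\in\Lambda\}\subseteq T^*Y$.

**Theorem 5.7.** *A hyperfactorization algebra on a real analytic manifold is holonomic if and only if it is constructible for some subanalytic Whitney stratification. This class is stable under pushforward along proper real analytic maps.*

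*Proof.* Constructible algebras are holonomic by Theorem 5.5. Conversely, let $\Lambda\supseteq\mathrm{SS}(\mathcal F)$ be as in Definition 5.6. Let $\Lambda^\circ$ be the set of points near which $\Lambda$ is an $n$-dimensional analytic submanifold. Its complement in $\Lambda$ has dimension less than $n$, and its components form a locally finite family of conic subanalytic sets. Let $\Lambda_1$ be the closure of the union of the Lagrangian components. It is closed, conic, subanalytic and isotropic.

By Theorem 4.1, applied to local equations of $\Lambda^\circ$, the tangent space of $\Lambda^\circ$ is Lagrangian at each point of $\mathrm{SS}(\mathcal F)\cap\Lambda^\circ$. On a component that is not Lagrangian, the points with Lagrangian tangent space form a proper analytic subset. Therefore $\mathrm{SS}(\mathcal F)\setminus\Lambda_1$ has zero $n$-dimensional measure. By Theorem 4.4 it is empty. So $\mathrm{SS}(\mathcal F)\subseteq\Lambda_1\subseteq\Lambda_{\mathcal S}$ for some $\mathcal S$, and Theorem 5.5 applies.

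The last assertion follows from Proposition 3.5(b) and the last fact recalled above, applied to $\Lambda_{\mathcal S}$. □

# 6 Automatic local constancy

In this section $\mathcal V$ is the derived $\infty$-category of a field, and $\mathfrak c=2^{\aleph_0}$.

**Definition 6.1.** A complex is *small* if its total homology has dimension less than $\mathfrak c$. A factorization algebra is *small* if its value on each disc is small.

Small complexes are closed under finite tensor products. They are also closed under countable colimits, since $\mathfrak c$ has uncountable cofinality.

It follows that all the values of a small $\mathcal F$ are small. Indeed, choose a countable basis of strongly convex open sets for a Riemannian metric, closed under finite intersections. Its non-empty members are discs. The finite disjoint unions of members contained in $U$ form a countable Weiss cover of $U$, to which Lemma 2.2 applies.

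**Theorem 6.2.** *Let $\mathcal F$ be small, and let $\varphi_t$ be the flow of a complete vector field $v$. Suppose that for each $t$ the functors $U\mapsto\mathcal F(\varphi_tU)$ and $U\mapsto\mathcal F(U)$ are equivalent. Then $\mathcal F$ is locally constant along $v$.*

Together with Proposition 3.10 and Theorem 3.8, this gives the following statement, which contains Theorem C.

**Corollary 6.3.** *Let a connected Lie group act smoothly on $X$. If $\mathcal F$ is small and equivalent to each of its translates, then $\mathrm{SS}(\mathcal F)$ is conormal to the orbits. If the action is transitive, then $\mathcal F$ is locally constant.*

We assume the hypotheses of Theorem 6.2 until the end of the section. The proof has two parts. Smallness lets us move an open set along the flow. Multiplicativity then lets us move its pieces independently, and so change its size.

**Families of open sets.** Let $\mathcal O$ be the poset of relatively compact open subsets of $X$. Given a family of open sets $(W_t)_{t\in L}$ indexed by a subset $L\subseteq\mathbb R^m$, define a presheaf of spaces on $\mathcal O$ and a complex by
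$$\mathcal A(Z)=\{t\in L:\overline Z\subseteq W_t\},\qquad\mathcal F(W_t;\,t\in L)=\int^{Z\in\mathcal O}C_*(\mathcal A(Z))\otimes\mathcal F(Z).$$
For all the families below, $\mathcal A(Z)$ is open in $L$. The construction has three formal properties.

- If $L$ is a point, we recover $\mathcal F(W)$, by Lemma 2.2.
- If every $W_t$ lies in $U$, there is a canonical map to $\mathcal F(U)$.
- If $\mathcal Q$ is an open cover of $L$ by non-empty sets, closed under non-empty intersections, then $\mathcal F(W_t;t\in L)\simeq\operatorname{colim}_{Q\in\mathcal Q}\mathcal F(W_t;t\in Q)$.

The third property holds already for the spaces $\mathcal A(Z)$, by the Seifert–van Kampen theorem [15, Theorem A.3.1].

For $W\in\mathcal O$ and $T\subseteq\mathbb R$ open, put $G_W(T)=\mathcal F(\varphi_tW;\,t\in T)$.

**Lemma 6.4.** *$G_W$ inverts every inclusion of non-empty open intervals.*

*Proof.* Let $\mathcal O_0\subseteq\mathcal O$ be a countable basis closed under finite unions and intersections. The set $\mathcal A(Z)$ is the directed union of the open sets $\mathcal A(Z')$, for $Z\subseteq Z'\in\mathcal O_0$. So $\mathcal A$ is left Kan extended from $\mathcal O_0$, and the coend may be taken over $\mathcal O_0$. Open subsets of $\mathbb R$ have homology of countable dimension. Hence $G_W(T)$ is small.

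Changing the variable $Z$ to $\varphi_sZ$ and using $\mathcal F\circ\varphi_s\simeq\mathcal F$, we get $G_W(T+s)\simeq G_W(T)$, naturally in $T$. Thus Lemma A.1 applies to $M_t=H_*G_W((-\infty,t))$. It follows that $G_W((-\infty,t))\to G_W(\mathbb R)$ is an equivalence for all $t$. By symmetry, the same holds for $(t,\infty)$.

For $a<b$, the cover of $\mathbb R$ by $(-\infty,b)$ and $(a,\infty)$ gives a pushout square, which is also a pullback. Therefore $G_W((a,b))\to G_W(\mathbb R)$ is an equivalence too. □

**Lemma 6.5.** *If $T$ is an open interval and $t\in T$, then $\mathcal F(\varphi_tW)\to G_W(T)$ is an equivalence.*

*Proof.* We may assume $t=0$. Both sides are the filtered colimits of their analogues for $W'\Subset W$. Given $W'$, choose $T'=(-\delta,\delta)\subseteq T$ with $\varphi_sW'\subseteq W$ for all $s\in T'$. This gives a map $q\colon G_{W'}(T')\to\mathcal F(W)$.

The composite $\mathcal F(W')\to G_{W'}(T')\xrightarrow{q}\mathcal F(W)$ is the natural map. The composite $G_{W'}(T')\xrightarrow{q}\mathcal F(W)\to G_W(T)$ is homotopic to the natural map. The homotopy is $s\mapsto\lambda s$, for $\lambda\in[0,1]$, which is defined on presheaves because $\varphi_sW'\subseteq\varphi_{\lambda s}W$.

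Every homology class of $G_W(T)$ comes from some $G_{W'}(T)$, hence from $G_{W'}(T')$ by Lemma 6.4, hence from $\mathcal F(W)$. A class of $\mathcal F(W)$ that vanishes in $G_W(T)$ comes from a class of some $\mathcal F(W')$ that vanishes in $G_{W'}(T)$. The latter vanishes in $G_{W'}(T')$ by Lemma 6.4. Applying $q$ shows that the original class is zero. □

**Moving slabs independently.** Fix a stretching $U\subseteq U'$ in a smooth flow box for $v$, with the notation of Definition 3.6. Let $\mathcal P(U')$ be the poset of those $V\Subset U'$ that are finite unions of open coordinate boxes and whose projection $z(\overline V)\subseteq\mathbb R$ has measure less than $c/2$. It is a Weiss cover of $U'$ closed under intersections. Define $\mathcal P(U)$ in the same way.

For $V'\in\mathcal P(U')$, let $\pi(V')$ be the finite set of components of $z(\overline{V'})$. Given $V\subseteq\overline{V'}$ and $t\in\mathbb R^{\pi(V')}$, let $V_J$ be the part of $V$ over $J\in\pi(V')$. Let $V+t$ be obtained by translating each $V_J$ by $t_J$ in the $z$-direction.

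Let $K(V')$ be the set of $t$ such that the intervals $J+t_J$ are disjoint and in their original order, and $\overline{V'}+t\subseteq U'$. Let $K_1(V')\subseteq K(V')$ be the subset where $\overline{V'}+t\subseteq U$. These sets have the following properties.

- They are open and convex, since $U$ and $U'$ meet vertical lines in intervals.
- $0\in K(V')$, and $0\in K_1(V')$ if $V'\in\mathcal P(U)$.
- $K_1(V')$ is non-empty, since the intervals can be stacked inside $(-c,-c/2)$.
- An inclusion $V''\subseteq V'$ induces restriction maps $K(V')\to K(V'')$ and $K_1(V')\to K_1(V'')$.

**Lemma 6.6.** *Let $V\subseteq V'$ in $\mathcal P(U')$, let $L\subseteq K(V')$ be open and convex, and let $t\in L$. Then $\mathcal F(V+t)\to\mathcal F(V+s;\,s\in L)$ is an equivalence.*

*Proof.* Suppose first that $L=\prod_JT_J$ is a box. The slabs $E_J=\{z\in J+T_J\}$ of the flow box are disjoint open sets. The presheaf $\mathcal A$ is empty outside the downward closed subposet of those $Z\Subset\bigsqcup_JE_J$, so the coend may be taken over this subposet.

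Such a $Z$ is a disjoint union of sets $Z_J\Subset E_J$, which can be chosen independently. We have
$$\mathcal A(Z)=\prod_J\{s\in T_J:\overline{Z_J}\subseteq\varphi_sV_J\},\qquad\mathcal F(Z)\simeq\bigotimes_J\mathcal F(Z_J).$$
So the map in the statement is the tensor product of the maps $\mathcal F(\varphi_{t_J}V_J)\to G_{V_J}(T_J)$. It is an equivalence by Lemma 6.5.

In general, $\mathcal F(V+s;s\in L)$ is the colimit of its analogues over the poset of non-empty open boxes in $L$. By the first case, this diagram consists of equivalences. By the Seifert–van Kampen theorem, the poset is weakly equivalent to $L$, hence weakly contractible. So each term maps to the colimit by an equivalence. □

*Proof of Theorem 6.2.* It suffices to invert the stretching $U\subseteq U'$, since the hypotheses also hold for $-v$. Let $\mathcal T(U')$ be the poset of pairs $V\subseteq V'$ in $\mathcal P(U')$, where $(V_1,V_1')\leq(V_2,V_2')$ means $V_1\subseteq V_2\subseteq V_2'\subseteq V_1'$.

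The projection $(V,V')\mapsto V$ to $\mathcal P(U')$ is cofinal. Indeed, the pairs with $V\supseteq V_0$ are contracted by the zigzag $(V,V')\geq(V_0,V')\leq(V_0,V_0)$. Hence $\operatorname{colim}_{\mathcal T(U')}\mathcal F(V)\simeq\mathcal F(U')$, and likewise for $U$. Define
$$E=\operatorname*{colim}_{\mathcal T(U')}\mathcal F(V+t;\,t\in K(V')),\qquad E_1=\operatorname*{colim}_{\mathcal T(U')}\mathcal F(V+t;\,t\in K_1(V')).$$
There are canonical maps $E\to\mathcal F(U')$ and $E_1\to\mathcal F(U)$.

By Lemma 6.6, the map $E_1\to E$ is an equivalence. So is the map $\mathcal F(U')\to E$ given by $t=0$, and it is a section of $E\to\mathcal F(U')$. Hence the composite $E_1\to\mathcal F(U)\to\mathcal F(U')$ is an equivalence.

On the other hand, $t=0$ lies in $K_1(V')$ for all pairs in $\mathcal T(U)$. This gives a map $\mathcal F(U)\to E_1$ whose composite with $E_1\to\mathcal F(U)$ is the identity. Apply 2-out-of-6 to
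$$\mathcal F(U)\longrightarrow E_1\longrightarrow\mathcal F(U)\longrightarrow\mathcal F(U').\qquad\square$$

# 7 Summary, examples and variations

The three main theorems use the axioms in different ways.

- **Involutivity.** Lemma 3.1, Proposition 3.3 and Theorem 4.1 only use that $\mathcal F$ sends increasing unions to colimits. Passing to opposite categories, they apply to sheaves with values in any complete $\infty$-category, such as sheaves of spaces or of categories. For the sheaf of sets represented by an open subset, Theorem 4.1 is Bony's theorem away from the zero section; see [3] and [12, §3].
- **Locality.** Weiss codescent and multiplicativity enter §3 through Lemma 2.3. They make the singular support local and allow it to be tested on flow boxes.
- **Constructibility.** Hyperdescent is used only in Lemma 5.4, and we have not removed it. Without it, a holonomic factorization algebra still has its singular support in some $\Lambda_{\mathcal S}$, and it satisfies the conclusion of Lemma 5.3.

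**Sheaves and free theories.** For a sheaf of complexes $\mathcal G$ over a field, Definition 1.1 gives the microsupport of [13] with the zero section removed; compare [9, Lemmas 3.2 and 3.3]. Lenses that avoid the microsupport are inverted by the non-characteristic deformation lemma ([13, Proposition 2.7.2], [17]). Conversely, the stalk $(R\Gamma_{\{g\geq0\}}\mathcal G)_x$ is the colimit of the fibers of $\mathcal G([g-\rho])\to\mathcal G([g])$, for bump functions $\rho$ shrinking to $x$.

Now let $\mathcal L$ be a cosheaf of complexes in characteristic zero. The factorization algebra $\operatorname{Sym}\mathcal L$ [5, Chapter 6] inverts the same inclusions as $\mathcal L$, because $\mathcal L$ is a natural retract of it. So its singular support is the microsupport of the dual sheaf $\mathcal L^\vee$, minus the zero section.

**Sharpness of Theorem C.** The cardinal $\mathfrak c$ cannot be increased. Let $\mathcal F(U)$ be the polynomial algebra with one generator for each point of $U\subseteq\mathbb R^n$. Weiss codescent can be checked one monomial at a time. This factorization algebra is translation invariant and has dimension $\mathfrak c$ on every disc, but it is not locally constant.

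Multiplicativity cannot be dropped either. On $\mathbb R$, the functor $U\mapsto C_*(\{x:x\in U,\ x+1\in U\})$ is a translation invariant Weiss cosheaf. Its homology on an interval has dimension $1$ if the length exceeds $1$, and dimension $0$ otherwise.

# A On persistence modules

This appendix proves the counting argument used in Lemma 6.4.

**Lemma A.1.** *Let $(M_t)_{t\in\mathbb R}$ be a functor from the poset $\mathbb R$ to vector spaces, with $M_t=\operatorname{colim}_{s<t}M_s$ and $\dim M_t<\mathfrak c$ for all $t$. If the functor is isomorphic to each of its shifts, then all the maps $M_s\to M_t$ are isomorphisms.*

*Proof.* Call $d$ a *death* if some non-zero element of $M_d$ vanishes in $M_t$ for all $t>d$. Such an element comes from $M_q$ for some rational $q<d$. For fixed $q$, elements of $M_q$ witnessing different deaths are linearly independent, as one sees by mapping a relation to the latest of those deaths. So there are fewer than $\mathfrak c$ deaths. The set of deaths is invariant under all translations, so it is empty.

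Suppose that a non-zero $m\in M_s$ vanishes at some later time, and let $d\geq s$ be the infimum of such times. The image of $m$ in $M_d$ is non-zero, by the continuity hypothesis if $d>s$. So $d$ is a death, a contradiction. Therefore all the maps are injective, and the $M_t$ are subspaces of their union, which has dimension less than $\mathfrak c$.

Call $b$ a *birth* if $M_b\neq\bigcap_{t>b}M_t$. Elements witnessing different births are linearly independent. So there are fewer than $\mathfrak c$ births, and by translation invariance there are none. If $m\in M_t\setminus M_s$, then $b=\inf\{t':m\in M_{t'}\}$ is finite, and $m\notin M_b$ by continuity. So $b$ would be a birth. Hence all the maps are surjective. □
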